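\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Kern}{\mathrm{Ker}}
\newcommand{\colim}{\mathrm{colim}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Qch}{\mathsf{Qch}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\AAA}{\mathfrak{a}}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\bbb}{\mathcal{B}}
\newcommand{\ccc}{\mathcal{C}}
\newcommand{\ddd}{\mathcal{D}}
\newcommand{\eee}{\mathcal{E}}
\newcommand{\sss}{\mathcal{S}}
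\newcommand{\uuu}{\mathcal{U}}
\numberwithin{equation}{section}

\title{Twisted and abelian deformations: an elementary comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dinh Van, Liu and Lowen proved that the deformations of a quasi-compact
semi-separated prestack $\aaa$ are again quasi-compact semi-separated, and that
they correspond bijectively to the abelian deformations of the category
$\Qch(\aaa)$ of quasi-coherent modules. We give a short proof which uses neither
the deformation theory of Grothendieck categories nor obstruction theory. Its
main step is a Nakayama lemma for abelian categories: an exact functor with flat
source is an equivalence as soon as its reduction is one. The method also covers
arbitrary infinitesimal deformations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A scheme can be deformed in non-commutative directions in two ways. One may
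deform the rings of functions on an affine cover, allowing the restriction maps
to compose only up to twists. Or one may deform the abelian category of
quasi-coherent sheaves, in the sense of Lowen and Van den Bergh \cite{LV}.
Deformations of the first kind are given by explicit algebraic data. A
deformation of the second kind is an abstract flat abelian category, which is
not even assumed to have infinite sums. The two problems are nevertheless
equivalent. The purpose of this paper is to show that this can be seen by a few
manipulations with subobjects and pullbacks.

\subsection{Twisted versus abelian deformations}
Let $k$ be a commutative ring. As the definition of flatness in \cite{LV}
requires, $k$ is assumed to be coherent; it may for instance be a field. For a
flat $k$-linear prestack $\aaa$, let $\Def_{\mathrm{tw}}(\aaa)$ consist of the
equivalence classes of its deformations over the dual numbers $k[\epsilon]$.
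For a flat abelian category $\ccc$, let $\Def_{\mathrm{ab}}(\ccc)$ consist of the
classes of its abelian deformations. All definitions are recalled in the text.
We prove the following result of Dinh Van, Liu and Lowen.

\begin{theorem}[{\cite[Thm.~5.10]{DLL}}]\label{main}
Let $\uuu$ be a finite poset with binary meets, and $\aaa$ a flat quasi-compact
semi-separated (qcss) prestack of small $k$-linear categories on $\uuu$. Then all
first order deformations of $\aaa$ are qcss, and
\begin{equation}\label{eqmain}
\Def_{\mathrm{tw}}(\aaa) \lra \Def_{\mathrm{ab}}(\Qch(\aaa)),\quad
\bbb \longmapsto \Qch(\bbb)
\end{equation}
is a well defined bijection.
\end{theorem}

The extension to arbitrary infinitesimal deformations, noted in
\cite[Rem.~5.11]{DLL}, is proved in \S\ref{parhigher}.

\subsection{Relation with the original proof}
The difficulty lies in showing that an abelian deformation $\ddd$ of
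$\Qch(\aaa)$ is of the form $\Qch(\bbb)$. In \cite{DLL}, one first equips $\ddd$
with localizations, then recognizes these as module categories, and finally
glues them. That argument rests upon the following results:
\begin{enumerate}
\item $\Qch(\aaa)$ is a Grothendieck category \cite[Thm.~4.14]{DLL};
\item flat deformations of Grothendieck categories are Grothendieck
\cite[\S 6.5]{LV};
\item localizations lift uniquely to a deformation, and suitable right adjoints
are localizations if their reductions are \cite[\S 7]{LV};
\item compatibility of localizations lifts \cite[Prop.~3.8]{Lprestack};
\item finitely generated projective generators lift to such generators, the
lifts being provided by obstruction theory \cite{LV}, \cite{Lobs}.
\end{enumerate}

None of these is invoked here. We construct no infinite colimits in $\ddd$, and
no adjoints to its quotient functors. We write down one exact functor
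$\ddd \lra \Qch(\bbb)$, and conclude by the following principle
(Proposition \ref{nakayama}).
\begin{quote}
\emph{An exact functor out of a flat $k[\epsilon]$-linear abelian category is an
equivalence if it is an equivalence on the objects killed by $\epsilon$.}
\end{quote}
The reason is that such a functor is bijective on subobjects, while flatness
exhibits every object of the target as a subquotient of an object in the image.
To define $\bbb$ we also have to lift projective objects, and this is done by
splitting an epimorphism twice (Proposition \ref{lift}).

Besides elementary homological algebra, we use only the basic properties of
Serre quotients, stated in \S\ref{parloc}, and the equivalence of the two forms
of the definition of flatness, stated in \S\ref{parflat}.

\subsection{Broader context}
For a one-point poset, Theorem \ref{main} is due to Lowen and Van den Bergh
\cite{LV}. For quasi-compact separated schemes it is due to Lowen
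\cite[Thm.~3.26]{Lprestack}, following Kontsevich's use of algebroid prestacks
\cite{K}. In \cite{DLL} the theorem is combined with the Gerstenhaber--Schack
complex and applied to a construction of Toda \cite{T}. We do not revisit these
applications.

Several ingredients below come from this earlier work. The prestack of local
flat lifts is the one of \cite{Lprestack} and \cite{DLL}, and the latter paper
credits Van den Bergh with the idea of describing abelian deformations by
prestacks. Serre quotients of deformations are studied in \cite[\S 7]{LV}. The
results of \S\ref{secqch} are known: see \cite[Prop.~4.26]{DLL},
\cite[Prop.~3.12]{Lprestack} and \cite[\S 2.2]{LVcompact}, from which we take the
formula for the direct image. The statement of Proposition \ref{lift} is known
from \cite{LV} and \cite{Lobs}. We also borrow two standard devices, namely
proving fullness by means of graphs, as in Tannakian arguments, and the proof of
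the local flatness criterion. Our contribution is Proposition \ref{nakayama},
for which we know no earlier reference, together with the observation that it
reduces the whole theorem to elementary statements.

\section{Quasi-coherent modules}\label{secqch}

In this section we recall the definitions, and prove the two properties of
$\Qch(\aaa)$ which we need: the local module categories are Serre quotients of
it (Proposition \ref{direct}), and it is flat (Proposition \ref{flat}).
Categories and functors are linear over a coherent commutative ring $R$, which
will later be $k$ or $k[\epsilon]$.

\subsection{Serre quotients}\label{parloc}
Let $\ccc$ be an abelian category which is well-powered, i.e.\ the subobjects of
each object form a set. Let $\sss$ be a Serre subcategory, i.e.\ a non-empty full
subcategory closed under subquotients and extensions. We use the following
facts from \cite[Ch.~III, \S\S 1--2]{G}.
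\begin{enumerate}
\item[(Q1)] There is an abelian category $\ccc/\sss$ with the same objects as
$\ccc$ and with
\[ (\ccc/\sss)(X,Y) = \colim\, \ccc(X', Y/Y'), \]
where $X' \subseteq X$ and $Y' \subseteq Y$ satisfy $X/X', Y' \in \sss$. The
functor $\ccc \lra \ccc/\sss$ is exact with kernel $\sss$.
\item[(Q2)] Exact functors on $\ccc$ which vanish on $\sss$, and natural
transformations between them, factor uniquely through $\ccc/\sss$. The induced
functors are exact.
\item[(Q3)] An exact functor $\pi\colon \ccc \lra \ccc'$ with a fully faithful
right adjoint induces an equivalence $\ccc/\Kern(\pi) \cong \ccc'$.
\end{enumerate}

\subsection{Descent categories}
Let $\uuu$ be a finite poset with binary meets $U \cap V$. A \emph{prestack}
$\aaa$ on $\uuu$ is a pseudofunctor from $\uuu\op$ to linear categories. Thus it
has restriction functors $u^*\colon \aaa(U) \lra \aaa(V)$ for $u\colon V \lra U$,
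and coherent isomorphisms $v^*u^* \cong (uv)^*$ and $1 \cong 1_U^*$, which we
suppress from the notation. Morphisms of prestacks are pseudonatural
transformations. A morphism is an equivalence if all its components are.

For a small linear category $\AAA$, let $\Mod(\AAA)$ be the category of linear
functors $\AAA\op \lra \Mod(R)$. A prestack $\aaa$ of small categories gives a
prestack $\Mod_\aaa\colon U \longmapsto \Mod(\aaa(U))$. Its restriction functor
$u^* = - \otimes_{\aaa(U)} \aaa(V)$ is left adjoint to restriction of scalars
$u_*$, which is exact. The Yoneda embeddings identify $\aaa$, up to equivalence,
with the sub-prestack of representable modules in $\Mod_\aaa$.

An \emph{$\aaa$-module} $M$ is a family of modules $M_U \in \Mod(\aaa(U))$ with
maps $\varphi_u\colon u^*M_U \lra M_V$ such that
\begin{equation}\label{cocycle}
\varphi_{uv} = \varphi_v \circ v^*(\varphi_u).
\end{equation}
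Equivalently, one may give the adjoint maps $\psi_u\colon M_U \lra u_*M_V$,
subject to $\psi_{uv} = u_*(\psi_v) \circ \psi_u$. The module is
\emph{quasi-coherent} if all $\varphi_u$ are invertible. Quasi-coherent modules,
with compatible families of maps as morphisms, form the category $\Qch(\aaa)$.
We write $\pi_U(M) = M_U$.

\begin{definition}
The prestack $\aaa$ is \emph{quasi-compact semi-separated (qcss)} if $\Mod_\aaa$
satisfies the following conditions:
\begin{enumerate}
\item[(S1)] every $u^*$ is exact;
\item[(S2)] every $u_*$ is fully faithful, i.e.\ the counit $u^*u_* \lra 1$ is
invertible;
\item[(S3)] for all $v\colon V \lra U$ and $w\colon W \lra U$, there is a natural
isomorphism $w_*w^*v_*v^* \cong u_*u^*$, where $u\colon V \cap W \lra U$.
\end{enumerate}
\end{definition}

This is \cite[Def.~4.24, 4.27]{DLL}, the other conditions listed there being
automatic for module categories. By (S1), kernels and cokernels in $\Qch(\aaa)$
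are computed componentwise. Hence $\Qch(\aaa)$ is abelian and well-powered, and
the $\pi_U$ are exact. We restate (S3) in terms of a canonical map.

\begin{lemma}\label{canonical}
Assume \textup{(S2)}. Then \textup{(S3)} is equivalent to:
\begin{enumerate}
\item[(S3$'$)] for all $v$, $w$ as above, the unit
$w^*v_* \lra t_*t^*w^*v_*$ is invertible, where $t\colon V \cap W \lra W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $t_*$ is fully faithful, (S3$'$) says that $w^*v_*$ takes values in the
essential image of $t_*$. If (S3) holds, then
$w_*w^*v_* \cong w_*w^*v_*v^*v_* \cong w_*t_*u^*v_*$, and we may cancel the fully
faithful functor $w_*$. If (S3$'$) holds, then with $s\colon V \cap W \lra V$ we
have
\[ w_*w^*v_*v^* \cong w_*t_*t^*w^*v_*v^* \cong u_*s^*v^*v_*v^*
\cong u_*s^*v^* \cong u_*u^*. \qedhere \]
\end{proof}

\begin{proposition}\label{direct}
Let $\aaa$ be qcss. Each $\pi_U$ has an exact, fully faithful right adjoint
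$j_U$. The functors $\pi_U$ induce an equivalence of prestacks
\[ \bigl(U \longmapsto \Qch(\aaa)/\Kern(\pi_U)\bigr) \lra \Mod_\aaa. \]
\end{proposition}

\begin{proof}
Let $N \in \Mod(\aaa(U))$. The modules $N_V = v^*N$, for $v\colon V \lra U$, form
a quasi-coherent module on the elements below $U$. For arbitrary $W \in \uuu$,
put $M_W = t_*N_{U \cap W}$ with $t\colon U \cap W \lra W$. Given
$w\colon W' \lra W$, consider $t'\colon U \cap W' \lra W'$ and
$s\colon U \cap W' \lra U \cap W$, so that $ts = wt'$, and put
\[ \psi^M_w = t_*(\psi^N_s)\colon M_W \lra t_*s_*N_{U \cap W'} = w_*M_{W'}. \]
These maps inherit the composition rule from the $\psi^N$, so $M$ is an
$\aaa$-module. The map $\varphi^M_s = \varphi^N_s$ is invertible, and so are
$\varphi^M_t$ and $\varphi^M_{t'}$, which are counits. By \eqref{cocycle} we have
$\varphi^M_{t'} \circ t'^*(\varphi^M_w) = \varphi^M_s \circ s^*(\varphi^M_t)$, so
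$t'^*(\varphi^M_w)$ is invertible. The source and the target of $\varphi^M_w$ lie
in the essential image of $t'_*$, the source by (S3$'$). Hence $\varphi^M_w$ is
invertible, and $j_U(N) = M$ is quasi-coherent.

The functor $j_U$ is exact in each component. For $L \in \Qch(\aaa)$, a map
$L_U \lra N$ extends uniquely to compatible maps $L_V \lra N_V$ for $V \leq U$,
because $L_V \cong v^*L_U$. These extend uniquely to a morphism $L \lra M$, with
components $L_W \lra t_*L_{U \cap W} \lra t_*N_{U \cap W}$. So $j_U$ is right
adjoint to $\pi_U$, and the counit is invertible.

Finally, by (Q2) and \eqref{cocycle}, the $\pi_U$ together with the isomorphisms
$\varphi_u\colon u^*\pi_U \lra \pi_V$ define a morphism of prestacks as stated.
It is an equivalence by (Q3).
\end{proof}

\subsection{Flatness}\label{parflat}
Let $\ccc$ be an abelian category, $C \in \ccc$, and $N$ a finitely presented
$R$-module. A resolution of $N$ by finite free modules gives complexes of finite
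sums of copies of $C$, whose (co)homology objects are denoted by $\Tor_i^R(N,C)$
and $\Ext^i_R(N,C)$. Exact functors commute with these constructions. The object
$C$ is \emph{flat} if $\Tor_1^R(N,C) = 0$ for all $N$.

\begin{definition}[{\cite[Prop.~3.1, Def.~3.2]{LV}}]
The abelian category $\ccc$ is \emph{flat} if it satisfies the following
equivalent conditions:
\begin{enumerate}
\item[(F1)] for all $N$, $C$ there is an epimorphism $p\colon P \lra C$ with
$\Tor_1^R(N,p) = 0$;
\item[(F2)] for all $N$, $C$ there is a monomorphism $i\colon C \lra E$ with
$\Ext^1_R(N,i) = 0$.
\end{enumerate}
\end{definition}

A Serre quotient of a flat category is flat, since the quotient functor is exact
and surjective on objects. A prestack $\aaa$ of small categories is called
\emph{flat} if all the $R$-modules $\aaa(U)(A,A')$ are flat.

\begin{proposition}\label{flat}
If $\aaa$ is flat and qcss, then $\Qch(\aaa)$ is flat.
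\end{proposition}

\begin{proof}
Sums of representable modules are flat objects, so each $\Mod(\aaa(U))$
satisfies (F1). Given $N$ and $M \in \Qch(\aaa)$, choose monomorphisms
$i_U\colon M_U \lra E_U$ as in (F2). The composite
\[ M \lra \bigoplus_{U \in \uuu} j_U M_U \lra \bigoplus_{U \in \uuu} j_U E_U \]
is a monomorphism, since $\pi_U$ sends its $U$-th component to $i_U$. It is
killed by $\Ext^1_R(N,-)$, since the $j_U$ are exact and the sums are finite.
\end{proof}

\section{Deformations of abelian categories}\label{secab}

This section contains the core of the argument. We show that equivalences
(\S\ref{parequiv}) and projective objects (\S\ref{parproj}) lift to a flat
abelian category over $k[\epsilon]$. No prestacks are involved.

\subsection{First order deformations}
Let $\ddd$ be a $k[\epsilon]$-linear abelian category. For $D \in \ddd$, we
denote multiplication by $\epsilon$ on $D$ by $\epsilon_D$, and its image by
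$\epsilon D$. The objects with $\epsilon D = 0$ form a full abelian subcategory
$\ddd_k$, which is closed under subquotients. Every object is an extension of
two objects of $\ddd_k$:
\begin{equation}\label{filtration}
0 \lra \epsilon D \lra D \lra D/\epsilon D \lra 0.
\end{equation}

\begin{definition}
A \emph{first order deformation} of a flat $k$-linear abelian category $\ccc$
consists of a flat $k[\epsilon]$-linear abelian category $\ddd$ and an
equivalence $\ccc \cong \ddd_k$. Two deformations are \emph{equivalent} if there
is an equivalence between them which commutes, up to isomorphism, with the
functors from $\ccc$.
\end{definition}

\begin{lemma}\label{devissage}
A natural transformation between exact functors on $\ddd$ is invertible if it is
invertible on $\ddd_k$.
\end{lemma}

\begin{proof}
Apply the five lemma to \eqref{filtration}.
\end{proof}

\begin{lemma}\label{cover}
If $\ddd$ is flat, then every $X \in \ddd_k$ admits an epimorphism
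$p\colon P \lra X$ in $\ddd$ which vanishes on $\Kern(\epsilon_P)$.
\end{lemma}

\begin{proof}
The periodic free resolution of $k$ gives
$\Tor_1^{k[\epsilon]}(k,D) = \Kern(\epsilon_D)/\epsilon D$, which is $X$ for
$D = X$. So this is (F1) with $N = k$.
\end{proof}

\subsection{Lifting equivalences}\label{parequiv}

\begin{proposition}\label{nakayama}
Let $F\colon \ddd \lra \eee$ be an exact $k[\epsilon]$-linear functor between
abelian categories, which restricts to an equivalence $\ddd_k \lra \eee_k$. If
$\ddd$ is flat, then $F$ is an equivalence.
\end{proposition}

\begin{proof}
By \eqref{filtration}, $F$ kills no non-zero object. Being exact, it is therefore
faithful and reflects isomorphisms.

\emph{Step 1: every subobject $Z \subseteq FD$ comes from a subobject of $D$.}
If $\epsilon Z = 0$, then $Z \subseteq F(\Kern(\epsilon_D))$, and the claim
follows from the equivalence $\ddd_k \cong \eee_k$. In general, this case gives
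first $D' \subseteq D$ with $FD' = \epsilon Z$, and then
$D''/D' \subseteq D/D'$ with $F(D''/D') = Z/\epsilon Z$. Thus $FD'' = Z$.

In particular, the essential image of $F$ is closed under subquotients.

\emph{Step 2: $F$ is full.}
By Step 1, the graph of a map $g\colon FD_1 \lra FD_2$ equals $F\Gamma$ for some
$\Gamma \subseteq D_1 \oplus D_2$. Let $q_i\colon \Gamma \lra D_i$ be the
projections. Then $Fq_1$ is invertible, hence so is $q_1$, and
$g = F(q_2q_1^{-1})$.

\emph{Step 3: $F$ is essentially surjective.}
Let $Y \in \eee$ and write $Y/\epsilon Y \cong FX$ with $X \in \ddd_k$. Choose
$p\colon P \lra X$ as in Lemma \ref{cover}, and form the pullback
\[ Q = FP \times_{Y/\epsilon Y} Y \subseteq FP \oplus Y. \]
Let $Q_0 \subseteq Q$ be the preimage of $\Kern(\epsilon_{FP})$. Since $Fp$
vanishes on $\Kern(\epsilon_{FP})$, we have
$Q_0 \subseteq \Kern(\epsilon_{FP}) \oplus \epsilon Y$, whence $\epsilon Q_0 = 0$.
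But $\epsilon Q_0$ is the kernel of the projection $\epsilon Q \lra FP$. So
\[ Q \lra FP \oplus Q/\epsilon Q \]
is a monomorphism. Its target lies in the essential image of $F$, because
$Q/\epsilon Q \in \eee_k$. By Step 1, so do $Q$ and its quotient $Y$.
\end{proof}

\subsection{Lifting projectives}\label{parproj}
A \emph{lift} of $X \in \ddd_k$ is an object $P \in \ddd$ with an epimorphism
$P \lra X$ whose kernel is $\epsilon P$. Morphisms of lifts are morphisms
over~$X$.

\begin{proposition}\label{lift}
Let $\ddd$ be flat and let $X$ be projective in $\ddd_k$. Then $X$ has a flat
lift. This lift is unique up to isomorphism, and it is projective in $\ddd$.
\end{proposition}

\begin{proof}
We make three observations.

(a) \emph{Every epimorphism $E \lra X$ restricts to a lift on some subobject
of $E$.} Choose a section of $E/\epsilon E \lra X$, and let $E_1 \subseteq E$ be
the preimage of its image. Then $E_1$ maps onto $X$ with kernel $\epsilon E$.
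Repeating this, we find $E_2 \subseteq E_1$ mapping onto $X$ with kernel
$\epsilon E_1$. From $E_1 = E_2 + \epsilon E$ we get
$\epsilon E_1 = \epsilon E_2$, so $E_2$ is a lift.

(b) \emph{There is a lift $P$ with $\Tor_1^{k[\epsilon]}(k,P) = 0$.} Apply (a) to
the epimorphism of Lemma \ref{cover}. The resulting lift satisfies
$\Kern(\epsilon_P) \subseteq \Kern(P \to X) = \epsilon P$.

(c) \emph{If $P$ is any lift as in \textup{(b)}, then every morphism of lifts
$f\colon E \lra P$ is invertible.} Multiplication by $\epsilon$ induces an
epimorphism $X \lra \epsilon E$. Its composite with
$f\colon \epsilon E \lra \epsilon P$ is invertible, because
$\Kern(\epsilon_P) = \epsilon P$. So $\epsilon E \lra \epsilon P$ is invertible,
and the five lemma applies.

Now let $P$ be as in (b), and let $E \lra P$ be an epimorphism. By (a), applied
to $E \lra P \lra X$, and by (c), some subobject of $E$ maps isomorphically
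onto $P$. Hence $P$ is projective. It is flat, since the epimorphisms onto $P$
given by (F1) split. If $P'$ is another flat lift, projectivity gives a morphism
of lifts $P \lra P'$, which is invertible by (c).
\end{proof}

\section{Comparison of deformations}

In this section we prove Theorem \ref{main}. We define the map \eqref{eqmain} in
\S\ref{partwab} and a map in the other direction in \S\ref{parabtw}, and we show
in \S\ref{parproof} that they are mutually inverse. Throughout, $\aaa$ is a flat
qcss prestack over $k$.

\subsection{From twisted to abelian deformations}\label{partwab}

\begin{definition}[{\cite[Def.~5.8]{DLL}}]
A \emph{first order deformation} of $\aaa$ consists of a flat
$k[\epsilon]$-linear prestack $\bbb$ and a morphism $\bbb \lra \aaa$ which
induces an equivalence $k \otimes_{k[\epsilon]} \bbb \cong \aaa$. Two deformations
are \emph{equivalent} if there is an equivalence between them which commutes, up
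to isomorphism, with the morphisms to $\aaa$.
\end{definition}

\begin{proposition}\label{stable}
Let $\bbb$ be a first order deformation of $\aaa$. Then $\bbb$ is qcss, and
restriction of scalars along $\bbb \lra \aaa$ makes $\Qch(\bbb)$ a first order
deformation of $\Qch(\aaa)$.
\end{proposition}

\begin{proof}
We may assume that $\aaa = k \otimes_{k[\epsilon]} \bbb$. Then
$\Mod(\bbb(U))_k = \Mod(\aaa(U))$, and the adjunctions $(u^*,u_*)$ for $\bbb$
restrict to those for $\aaa$. In particular, $\Qch(\bbb)_k = \Qch(\aaa)$.

For $u\colon V \lra U$ and $B \in \bbb(V)$, we have
$(u^*M)(B) = M \otimes_{\bbb(U)} L$, where $L$ is the left $\bbb(U)$-module
$\bbb(V)(B,u^*-)$. Resolve $L$ by sums of representable left modules. Both $L$
and the terms of the resolution have $k[\epsilon]$-flat values, so reducing
modulo $\epsilon$ gives a projective resolution of $L/\epsilon L$ over $\aaa(U)$.
For $M$ killed by $\epsilon$, it follows that
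\[ \Tor_1^{\bbb(U)}(M,L) = \Tor_1^{\aaa(U)}(M,L/\epsilon L), \]
and this is zero by (S1) for $\aaa$. By \eqref{filtration}, the left hand side
vanishes for all $M$. This proves (S1) for $\bbb$.

Conditions (S2) and (S3$'$) now ask that certain transformations between exact
functors be invertible. They pass from $\aaa$ to $\bbb$ by Lemma
\ref{devissage}. So $\bbb$ is qcss by Lemma \ref{canonical}, and $\Qch(\bbb)$ is
flat by Proposition \ref{flat}.
\end{proof}

Restriction of scalars along an equivalence of deformations of $\aaa$ is an
equivalence of deformations of $\Qch(\aaa)$. Hence \eqref{eqmain} is well
defined.

\subsection{From abelian to twisted deformations}\label{parabtw}
Let $\ddd$ be a first order deformation of $\Qch(\aaa)$, and identify $\ddd_k$
with $\Qch(\aaa)$. The category $\ddd$ is well-powered. Indeed, a subobject
$Z \subseteq D$ is determined by $\epsilon Z \subseteq \epsilon D$ and
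$Z/\epsilon Z \subseteq \Kern(\epsilon_{D/\epsilon Z})$, and these are subobjects
in $\ddd_k$.

Let $\sss_U \subseteq \ddd$ consist of the objects having a finite filtration
with factors in $\Kern(\pi_U) \subseteq \ddd_k$. Since $\Kern(\pi_U)$ is a Serre
subcategory of $\ddd_k$, we see that $\sss_U$ is a Serre subcategory of $\ddd$
with $\sss_U \cap \ddd_k = \Kern(\pi_U)$. Put
\[ \ddd(U) = \ddd/\sss_U. \]
These abelian categories are flat. For $V \leq U$ we have
$\sss_U \subseteq \sss_V$, so they form a prestack $\ddd(-)$. Its restriction
functors are exact, are the identity on objects, and compose strictly.

As $\ddd_k$ is closed under subquotients, the formula in (Q1) shows that
$\ddd_k/\Kern(\pi_U)$ is a full subcategory of $\ddd(U)$. The projection
$D \lra D/\epsilon D$ remains a cokernel of $\epsilon_D$ in every $\ddd(U)$.
Therefore $D \longmapsto D/\epsilon D$ defines functors
$\ddd(U) \lra \ddd_k/\Kern(\pi_U)$, which commute with restriction and are
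equivalences on $\ddd(U)_k$. Composing with the equivalence of Proposition
\ref{direct}, we obtain a morphism of prestacks
\[ r\colon \ddd(-) \lra \Mod_\aaa, \quad r_U(D) = (D/\epsilon D)_U. \]
It restricts to equivalences $\ddd(U)_k \cong \Mod(\aaa(U))$. By the universal
property of the cokernel, it induces isomorphisms
\begin{equation}\label{adj}
r_U\colon \ddd(U)(D,M) \lra \Hom_{\aaa(U)}(r_UD, M_U)
\quad \text{for } D \in \ddd,\ M \in \ddd_k.
\end{equation}

Let $\bbb_\ddd(U) \subseteq \ddd(U)$ be the full subcategory of flat objects $P$
for which $r_UP$ is representable. Restriction preserves both conditions, so
$\bbb_\ddd$ is a sub-prestack of $\ddd(-)$. Identifying $\aaa$ with the prestack
of representable modules, we get a morphism $r\colon \bbb_\ddd \lra \aaa$.

By Proposition \ref{lift}, applied to $\ddd(U)$, the objects of $\bbb_\ddd(U)$
are projective in $\ddd(U)$, and $r_U\colon \bbb_\ddd(U) \lra \aaa(U)$ is
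bijective on isomorphism classes. To have small categories, we choose a set of
objects of $\ddd$ which meets every isomorphism class of every $\bbb_\ddd(U)$, and
keep only these objects. This replaces $\bbb_\ddd$ by an equivalent sub-prestack.

\begin{proposition}\label{back}
The prestack $\bbb_\ddd$ is a first order deformation of $\aaa$. Its class
depends only on the class of $\ddd$.
\end{proposition}

\begin{proof}
Let $P, P' \in \bbb_\ddd(U)$. The functor $\ddd(U)(P,-)$ is exact, so it sends
the flat object $P'$ to a flat $k[\epsilon]$-module. By exactness and \eqref{adj},
\[ k \otimes_{k[\epsilon]} \ddd(U)(P,P') \cong \ddd(U)(P,P'/\epsilon P')
\cong \Hom_{\aaa(U)}(r_UP, r_UP'). \]
Thus $\bbb_\ddd$ is flat and $r$ induces an equivalence
$k \otimes_{k[\epsilon]} \bbb_\ddd \cong \aaa$. An equivalence of deformations
$\ddd \cong \ddd'$ matches the subcategories $\sss_U$. By (Q2) it induces an
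equivalence $\ddd(-) \cong \ddd'(-)$ compatible with $r$, and hence an
equivalence of deformations $\bbb_\ddd \cong \bbb_{\ddd'}$.
\end{proof}

\subsection{The correspondence}\label{parproof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{stable} and \ref{back}, it remains to show that the two
constructions are mutually inverse.

Start with $\ddd$, and put $\bbb = \bbb_\ddd$. For $D \in \ddd$, define a
$\bbb$-module $FD$ by
\[ (FD)_U(P) = \ddd(U)(P,D) \quad \text{for } P \in \bbb(U), \]
where $\psi_u\colon \ddd(U)(P,D) \lra \ddd(V)(P,D)$ is given by the restriction
functor. As each $P$ is projective, $(FD)_U$ is exact in $D$.

For $M \in \ddd_k = \Qch(\aaa)$, the isomorphisms \eqref{adj} read
$(FM)_U(P) \cong M_U(r_UP)$. They commute with the maps $\psi_u$, because $r$ is
a morphism of prestacks whose structure isomorphism $u^*r_U \cong r_Vu^*$ at $M$
is $\varphi_u^M$. So $FM$ is, naturally in $M$, the restriction of scalars of $M$
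along $r\colon \bbb \lra \aaa$. In particular, $FM$ is quasi-coherent.

By Proposition \ref{stable}, $\bbb$ is qcss. Hence
$\varphi_u\colon u^*(FD)_U \lra (FD)_V$ is a transformation between exact
functors of $D$. We have just seen that it is invertible on $\ddd_k$, so it is
invertible by Lemma \ref{devissage}. We thus have an exact functor
\[ F\colon \ddd \lra \Qch(\bbb) \]
which restricts to the given equivalence $\Qch(\aaa) \cong \Qch(\bbb)_k$. By
Proposition \ref{nakayama}, $F$ is an equivalence of deformations.

Conversely, start with $\bbb$, and put $\ddd = \Qch(\bbb)$. By
\eqref{filtration}, $\sss_U$ is the kernel of the exact functor
$\pi_U\colon \Qch(\bbb) \lra \Mod(\bbb(U))$. Proposition \ref{direct}, applied to
$\bbb$, therefore gives an equivalence of prestacks $\ddd(-) \cong \Mod_\bbb$,
under which $r$ becomes reduction modulo $\epsilon$. The representable
$\bbb(U)$-modules provide flat lifts of all the representable $\aaa(U)$-modules.
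By the uniqueness in Proposition \ref{lift}, there are no other flat lifts. So
the Yoneda embedding gives an equivalence of deformations
$\bbb \cong \bbb_\ddd$.
\end{proof}

\begin{remark}
If $\aaa$ is a twisted presheaf of algebras, i.e.\ each $\aaa(U)$ has one object,
then all objects of $\bbb_\ddd(U)$ are isomorphic. Choosing one for each $U$
presents $\ddd$ as the category of quasi-coherent modules over a twisted presheaf
of algebras.
\end{remark}

\subsection{Higher order deformations}\label{parhigher}
Let $R$ be a coherent commutative ring, $I$ a finitely generated ideal with
$I^n = 0$, and $k = R/I$. For an object $D$ of an $R$-linear abelian category,
let $ID$ be the sum of the images of a finite set of generators of $I$.
Deformations over $R$, and lifts, are defined as before, with $R$ and $ID$ in
place of $k[\epsilon]$ and $\epsilon D$.

\begin{theorem}
Theorem \ref{main} holds for deformations over $R$.
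\end{theorem}

\begin{proof}
Make the substitutions just indicated, and replace $\Kern(\epsilon_D)$ by the
largest subobject of $D$ killed by $I$. The arguments which run through the two
steps of \eqref{filtration}, including Step 1 of Proposition \ref{nakayama} and
the proof of well-poweredness, now run through the $n$ steps of the $I$-adic
filtration. Lemma \ref{cover} is replaced by (F1) for the functor
$T = \Tor_1^R(k,-)$. The only other arguments specific to the dual numbers are
Step 3 of Proposition \ref{nakayama} and (a), (b), (c) in Proposition \ref{lift}.
We prove these again.

\emph{Step 3.} We use induction on $m$ with $I^{m+1}Y = 0$, the case $m = 0$
being the hypothesis. For $m \geq 1$, put $K = I^mY$ and write $Y/K \cong FX$ with
$X \in \ddd$. Choose an epimorphism $p\colon P \lra X$ with $T(p) = 0$, and put
$Q = FP \times_{Y/K} Y$. The connecting map $T(FP) \lra K/IK = K$ of
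$0 \to K \to Q \to FP \to 0$ factors through $T(Fp) = 0$. So $K \lra Q/IQ$ is a
monomorphism, and $Q$ embeds in $FP \oplus Q/IQ$. We conclude as before.

(a) Put $E_0 = E$, and let $E_{m+1} \subseteq E_m$ be the preimage of the image
of a section of $E_m/IE_m \lra X$. The kernels $K_m$ of the epimorphisms
$E_m \lra X$ satisfy $K_{m+1} = IE_m$. We claim that
$K_m \subseteq IE_m + I^mE$, which is trivial for $m = 0$. If it holds for $m$,
then
\[ E_m = E_{m+1} + K_m \subseteq E_{m+1} + IE_m + I^mE. \]
As $I$ is nilpotent, this gives $E_m \subseteq E_{m+1} + I^mE$, and multiplying
by $I$ yields the claim for $m+1$. Hence $E_n$ is a lift.

(c) A morphism of lifts $E \lra P$ is an epimorphism, since its cokernel $C$
satisfies $C = IC$. If $K$ is its kernel, the connecting map $T(P) \lra K/IK$ is
an epimorphism, because $E/IE \cong P/IP$. If $T(P) = 0$, then $K = IK$, so
$K = 0$.

(b) Put $P_0 = X$. By (F1) and (a), we can successively choose morphisms of lifts
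$P_{m+1} \lra P_m$ which are killed by $T$. We claim that the kernel of any
morphism of lifts $E \lra P_m$ lies in $I^{m+1}E$. This is clear for $m = 0$.
Assume it for $m$, and consider a morphism of lifts $E \lra P_{m+1}$. Let $L$ be
its kernel, and let $K \supseteq L$ be the kernel of the composite to $P_m$. Then
\[ T(P_m) \lra K/IK \lra K/(L + IK) \]
is the connecting map of $0 \to K/L \to P_{m+1} \to P_m \to 0$, which is a
monomorphism by the choice of $P_{m+1}$. The first arrow is an epimorphism, as
seen in (c). So the second is a monomorphism, and
$L \subseteq IK \subseteq I^{m+2}E$. This proves the claim. In particular,
$P_n \lra P_{n-1}$ is an isomorphism killed by $T$, whence $T(P_n) = 0$.
\end{proof}

\end{document}
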